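# The Gram–Schmidt Walk in every dimension: asymptotic normality and exact variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known central limit theorems for the Gram–Schmidt Walk design need the number of covariates $d$ to be at most a small power of the sample size $n$. For a broad class of random covariates, we prove a design-based central limit theorem with no restriction on $d$, and we compute the limiting variance. It is an explicit mixture of ridge-regression residuals, with weights given by a differential equation for Brownian motion absorbed at $\pm1$. This yields asymptotically valid confidence intervals in high dimension. It also shows that the variance formula of Chatterjee, Dey and Goswami holds exactly when the effective dimension is $o(n)$. For arbitrary deterministic covariates, we prove a dimension-free Berry–Esseen bound in terms of ridge leverage.

## 1. Introduction

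An experiment has $n$ units, with covariates $x_i\in\mathbb R^d$ and potential outcomes $o_i^\pm$. A design draws $z\in\{\pm1\}^n$, and $o_i=o_i^{z_i}$ is observed. The Horvitz–Thompson estimator $\hat\tau=\frac2n\sum z_io_i$ of $\tau=\frac1n\sum(o_i^+-o_i^-)$ has error
$$\hat\tau-\tau=\langle\mu,z\rangle/n,\qquad \mu=o^++o^-.$$

Throughout, $z$ is drawn from the Gram–Schmidt Walk design of Harshaw, Sävje, Spielman and Zhang [7], based on the algorithm of Bansal, Dadush, Garg and Lovett [1], with uniformly random pivots. Its parameter $\phi$ lies in $[\phi_0,1)$ for a fixed $\phi_0>0$, on which constants may depend. Put
$$\zeta^2=\frac{1-\phi}{\phi},\qquad y_i=\frac{\zeta x_i}{\max_j\|x_j\|},\qquad K=YY^{\mathsf T},\qquad G=I+K,\qquad Q=G^{-1},$$
where $Y$ has rows $y_i$. We write $\operatorname{av}$ for the normalized trace of a matrix or the mean entry of a vector.

### Previous results

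Harshaw et al. [7] proved that, for all covariates and all $\theta$,
$$\mathbb E e^{\langle\theta,z\rangle}\le \exp\big(\theta^{\mathsf T}Q\theta/(2\phi)\big).\tag{1}$$
They also proved a central limit theorem for regular covariates of slowly growing dimension.

Chatterjee, Dey and Goswami [2] proved that $\langle v,z\rangle/\|v\|\Rightarrow N(0,1)$ for $v\in\ker K$. Their condition, in the arXiv version, is
$$\sqrt d\,\frac{\|v\|_\infty}{\|v\|}\Big(\frac n{\lambda_{\min}(Y^{\mathsf T}Y)}\Big)^2\log n\to0,$$
which forces $d=o(n^{1/5})$.

Later work gives variance bounds for kernel versions of the design [4], and a different distribution with the same subgaussian guarantee [5]. I know of no limit law for the walk when $d$ is comparable to $n$.

The low-dimensional theory rests on the fact that, until near the end, each unit is assigned only when it becomes the pivot. The unassigned units then form a uniform sample. When $d\asymp n$ this fails. A positive fraction of units are pushed to $\pm1$ by other pivots, so the unassigned set depends on the matrix that drives the walk.

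### The variance

For $\lambda\ge1$ put
$$X_\lambda=(\lambda+K)^{-1},\qquad g=\operatorname{av}X_\lambda,\qquad \alpha=1-(\lambda-1)g,$$
$$b=\frac{\operatorname{av}X_\lambda^2}{g^2}-1,\qquad \kappa=\frac{b(1-\alpha)}{\alpha}.$$
Since $\alpha=\operatorname{av}(GX_\lambda)$ decreases strictly from $1$ to $0$, we may regard $\lambda,g,b,\kappa$ as functions of $\alpha\in(0,1]$.

Let $\mathsf T$ be the exit time of standard Brownian motion from $(-1,1)$. Put $S(s)=\mathbb P(\mathsf T>s)$ and $M(s)=\int_s^\infty S$. On $0\le t<1$ solve
$$s'(t)=\frac{M(s(t))\,b}{\alpha^2(1-\kappa)},\qquad \alpha=\alpha(t)=(1-t)S(s(t)),\qquad s(0)=0.\tag{2}$$
With all coefficients evaluated at $\alpha(t)$, define
$$\Omega=\Psi(K)=\int_0^1\frac{M(s(t))}{g^2(1-\kappa)}\,(\lambda+K)^{-2}\,dt.\tag{3}$$
This matrix is computable from the covariates before the experiment.

### Results

**The model.** For each $n$, the pairs $(x_i,\mu_i)$ are i.i.d., with $x_i=\Sigma^{1/2}\tilde x_i$ and $\mathbb E\tilde x\tilde x^{\mathsf T}=I$. The dimension, the matrix $\Sigma\neq0$ and the dependence between $\mu_i$ and $x_i$ are arbitrary and may vary with $n$. For a fixed $L$ we assume the following.

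- **(M1)** For all $\theta$ and $B$, $\|\langle\tilde x,\theta\rangle\|_{\psi_2}\le L\|\theta\|$ and $\operatorname{Var}(\tilde x^{\mathsf T}B\tilde x)\le L\|B\|_F^2$. Also $\mathbb E\mu_i^4\le L$.
- **(M2)** $\mathbb P(|\langle\tilde x,\theta\rangle|\le\varepsilon)\le L\varepsilon$ for all $\varepsilon>0$ and all unit $\theta$ in the span of the eigenvectors of $\Sigma$ with eigenvalue above $L\operatorname{tr}\Sigma/n$.
- **(M3)** For some constants $\bar x_n$, $\mathbb P(\bar x_n/L\le\max_i\|x_i\|\le\bar x_n)\to1$.

The covariate conditions hold for $N(0,\Sigma)$ with every $\Sigma$ and every $d$. They also hold for independent, centered, subgaussian coordinates, including discrete ones, when $\|\Sigma\|=O(\operatorname{tr}\Sigma/n)$.

Below, $\mathcal W_p$ is the Wasserstein distance. Laws, variances and coverage probabilities are conditional on the units.

**Theorem 1.** Under (M1)–(M3),
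$$\mathcal W_2\Big(\operatorname{Law}\big(\langle\mu,z\rangle/\sqrt n\big),\ N\big(0,\mu^{\mathsf T}\Omega\mu/n\big)\Big)\to0\quad\text{in probability.}$$
In particular, $\operatorname{Var}\langle\mu,z\rangle=\mu^{\mathsf T}\Omega\mu+o_P(n)$.

**Corollary 2 (threshold).** Let $d_{\rm eff}=\operatorname{tr}(KQ)$. Take covariates as above and $v\in\ker K$ with $\|v\|^2=n$ and $\sum v_i^4=O(n)$. Then $\operatorname{Var}\langle v,z\rangle/n=\Psi(0)+o_P(1)$, and
$$c\,d_{\rm eff}/n\le\Psi(0)-1\le C\,d_{\rm eff}/n .$$

So the variance formula of [2] holds if and only if $d_{\rm eff}=o(n)$. For standard Gaussian covariates and fixed $\phi$, this means $d=o(n)$.

**Corollary 3 (inference).** In Theorem 1, let $(x_i,o_i^+,o_i^-)$ be i.i.d. with $\mathbb E(o_i^\pm)^4=O(1)$. Suppose $\|Q\mu\|^2\ge cn$ with probability tending to one. Put $\hat\mu=2o-\hat\tau z$. Then the interval
$$\hat\tau\pm q\sqrt{\hat\mu^{\mathsf T}\Omega\hat\mu}\,/\,n$$
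covers $\tau$ with probability at least $\mathbb P(|N(0,1)|\le q)-o_P(1)$. The coverage is asymptotically exact when the treatment effect is constant.

The last result needs no covariate model, so it also covers kernels.

**Theorem 4.** For any covariates, any $\mu$ and $n\ge2$, put $\sigma^2=\mu^{\mathsf T}Q\mu$ and $h=\frac1n+\max_j(1-Q_{jj})$. Then
$$\mathcal W_1\big(\langle\mu,z\rangle,N(0,\sigma^2)\big)\le C\|Q\mu\|_\infty+C(h\log n)^{1/6}\|\mu\| .$$
If $(1-\phi)\log n\le c$, the last term can be replaced by $C((1-\phi)^{1/4}+1/n)\sigma$.

For $v\in\ker K$, this gives normality once $\|v\|_\infty/\|v\|\to0$ and $h\log n\to0$. Both follow from the condition of [2]. With leverages of order $d/n$, it allows $d=o(n/\log n)$.

**Method.** We expand the inverse of $G$ on the unassigned set in alternating words of spectral and diagonal matrices. This is the subordination expansion of free probability. For independently chosen subsets, the resulting link between subsampling and ridge penalties is known [8]. The main new step, Proposition 11, evaluates these words on the set chosen by the walk. The feedback from the walk enters through derivatives of even functions. These derivatives are odd, and an induction shows that odd observables average out.

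Theorem 1 gives no rate. I do not prove a limit law for arbitrary deterministic covariates with non-vanishing leverage.

## 2. The walk

Functions act on vectors entrywise, and $\circ$ is the entrywise product. A vector used as a matrix factor means the corresponding diagonal matrix. We write $I_A$ for the coordinate projection onto $A\subset[n]$, and $\|u\|_G^2=u^{\mathsf T}Gu$.

Let $Q_A$ be $(G_{AA})^{-1}$ padded with zeros, and let $R_A=(I+Y_A^{\mathsf T}Y_A)^{-1}$. Then $Q_AY=I_AYR_A$, and $Q_{A'}\preceq Q_A\preceq I_A$ for $A'\subset A$.

For $p\in A$, the vector $u=u(A,p)=Q_Ae_p/Q_A(p,p)$ minimizes $\|u\|_G$ among vectors supported on $A$ with $u_p=1$. Schur complementation gives
$$1\le\|u\|^2\le\|u\|_G^2=\frac1{Q_A(p,p)}\le\frac1\phi,\qquad Q_A-Q_{A\setminus p}=Q_A(p,p)\,uu^{\mathsf T}.\tag{4}$$

Call $j$ *alive* if $|z_j|<1$, and *frozen* otherwise. Start at $z=0$ and draw a uniform permutation $\pi$. In phase $i$ let $p=\pi(i)$. If $p$ is frozen, do nothing. Otherwise run
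$$dz(r)=u_r\,dB_r,\qquad u_r=u(A(r),p),$$
until the time $T$ at which $p$ freezes. Here $A(r)$ is the current alive set and $B$ is a fresh Brownian motion. Between freezings this is the mean-zero two-point step of [7], so the output has the law of the design.

Write $z^i$, $A_i$ and $\mathcal F_i$ for the state, alive set and history after phase $i$. Given $\mathcal F_{i-1}$, the pivot is uniform on a set of $N_i=n-i+1$ units containing $A_{i-1}$. Given also $p$, the displacement $\delta_i=B_T\in[-2,2]$ has mean zero, $\mathbb E\delta_i^2=\mathbb ET=1-z_p^2$, and all moments of $T$ are bounded.

The expected remaining duration of a phase is always at most $1$. Hence, for any nonnegative, nondecreasing, adapted process $V$,
$$\mathbb E\int_0^TV_r\,dr=\mathbb E\int_{[0,T)}(T-r)\,dV_r\le\mathbb EV_{T-}.\tag{5}$$

Put $\mathcal E_i=\mu^{\mathsf T}Q_{A_i}\mu$. By (4), $\phi\langle\mu,u_r\rangle^2\le\mathcal E_{i-1}-\mu^{\mathsf T}Q_{A(r)\setminus p}\mu$. The right side increases with $r$ and is at most $\mathcal E_{i-1}-\mathcal E_i$. So (5) gives the following form of the variance bound of [7]:
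$$\mathbb E\langle\mu,z^n-z^i\rangle^2\le\phi^{-1}\mathbb E\mathcal E_i\le\phi^{-1}(1-i/n)\|\mu\|^2.\tag{6}$$
The first inequality also holds conditionally on $\pi$.

Since $\operatorname{av}K\le\zeta^2$, Jensen's inequality gives $1/(\lambda+\zeta^2)\le g\le1/\lambda$. Direct algebra gives $1-\kappa=\operatorname{av}(GX_\lambda^2)/(\alpha g)\ge1/(\lambda\alpha)$. Therefore
$$1\le\lambda\alpha\le1/\phi,\qquad \phi\le g/\alpha\le1,\qquad 0\le b\le\zeta^2\alpha,\qquad 0\le\kappa\le1-\phi.\tag{7}$$

Also $M(s)=\mathbb E[1-B_s^2;\mathsf T>s]\le S(s)$. So the right side of (2) is at most $C/(1-t)$, and it is locally Lipschitz in $s$. Thus (2) has a unique solution on $[0,1)$. The integrand in (3) has norm at most $\phi^{-3}$.

## 3. A deterministic theorem and its linear algebra

A *centered spectral matrix* is $P=\psi(K)-\operatorname{av}\psi(K)\,I$, with $\psi$ continuous on $[0,\infty]$. A *hollow word* is a product
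$$W=P_kD_{k-1}P_{k-1}\cdots D_1P_1,\qquad k\ge1,$$
of centered spectral matrices $P_a$ and traceless diagonal matrices $D_a$.

For a random vector put $\|v\|_*^2=\mathbb E\|v\|^2/n$. A family $(v^i)$ is *flat* if
$$\lim_{R\to\infty}\limsup_n\sup_i\|v^i\circ1_{\{|v^i|>R\}}\|_*=0 .$$
Write $v\approx v'$ if $\sup_i\|v^i-v'^i\|_*\to0$. A family that can be approximated arbitrarily well by flat families is flat.

Consider a deterministic sequence $(Y,\mu)$ with the following properties.

- **(H1)** For fixed $\psi_1,\dots,\psi_k$, hollow words satisfy $\|\operatorname{diag}W\|^2=o(n)$, uniformly over $\|D_a\|\le1$.
- **(H2)** For each $\varepsilon>0$, $\max_{|A|\ge\varepsilon n}\|YR_AY^{\mathsf T}\|=O(1)$.
- **(H3)** For each $\varepsilon>0$ there are $\delta>0$ and $\ell$ such that, for large $n$ and every $|A|\ge\varepsilon n$, all but $\ell$ indices $p\in A$ satisfy
$$\sum_{j\in E}Q_A(j,p)^2\le\varepsilon\quad\text{for every }E\subset A\setminus p\text{ with }|E|\le\delta n.$$
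- **(H4)** $\|\mu\|^2=O(n)$, and $X_\lambda\mu$ is flat for each $\lambda\ge1$.

**Theorem 5.** Under (H1)–(H4), the distance in Theorem 1 tends to zero.

We assume (H1)–(H4) through Section 6. By scaling and compactness, (H1) holds uniformly over bounded $D_a$ and compact families of functions $\psi_a$.

**Lemma 6.** For any $A$ and $\lambda\ge1$, put $P=X_\lambda/g-I$, $D=I_A/\alpha-I$ and $Z=Q_A(\lambda+K)$. Then $\|Z\|\le\lambda+\|YR_AY^{\mathsf T}\|$, and for every $q\ge1$,
$$Z=\alpha^{-1}I_A\sum_{k<q}(PD)^k+Z(PD)^q.\tag{8}$$

*Proof.* The norm bound follows from $Q_AK=I_AYR_AY^{\mathsf T}$. We have $ZP=Q_A/g-Z$ and $ZI_A=(\lambda-1)Q_A+I_A$. Since $(1-\alpha)/g=\lambda-1$, this gives $ZPD=Z-I_A/\alpha$. Now iterate. ∎

For a state $z$ with alive set $A$, take $\alpha=|A|/n$ and $m=\operatorname{av}(1-z^2)\le\alpha$. Define
$$U=\frac\alpha gQ_A-I_A,\qquad \Gamma=U(1-z^2)U,\qquad \gamma=\frac{mb}{\alpha^2(1-\kappa)} .$$
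By (7), $\|U\|$, $\|\Gamma\|$ and $\gamma$ are bounded. For $p\in A$,
$$u(A,p)-e_p-Ue_p=-U_{pp}\,u(A,p).\tag{9}$$

**Lemma 7.** Fix $\alpha_0>0$. The following hold uniformly over states with $\alpha\ge\alpha_0$.

(a) $\|\operatorname{diag}U\|^2+\|\operatorname{diag}\Gamma-\gamma1_A\|^2+\sum_p\|Ue_p\|_\infty^2=o(n)$.

(b) Let $W$ be a hollow word with fixed $\psi_a$ and bounded $D_a$. If $v$ is supported on $A$, $\operatorname{av}v=0$ and $\|v\|_\infty=O(1)$, then
$$\|(W\circ U)v\|^2+\|(W\circ\Gamma)v\|^2=o(n).$$

*Proof.* Here $D$ is traceless, $\operatorname{av}D^2=(1-\alpha)/\alpha$ and $\operatorname{av}P^2=b$. So $H_k=(PD)^kP$ is a symmetric hollow word.

By (8) with $q=1$, $(\alpha/g)Q_A=\alpha Z(I+P)=I_A+ZPI_A$. Applying (8) again,
$$U=\alpha^{-1}I_A\sum_{k<q}H_kI_A+ZH_qI_A .$$

In the product $H_kH_l$, center the middle factor $P^2$. In the leftover term center $D^2$, and repeat. This gives
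$$H_kH_l=1_{\{k=l\}}\,b\kappa^kI+\big(\text{a combination of terms }W',\ DW',\ W'D\text{ with }W'\text{ hollow}\big).\tag{10}$$
By (H1), $\|H_q\|_F^2/n=b\kappa^q+o(1)$. So the remainder $ZH_qI_A$ is small for large $q$.

Substitute the truncated expansion for one factor $U$ in $\Gamma$, and then a much longer truncation for the other. Write $1-z^2=m+(1-z^2-m)$, use (10), and note that $D$ is constant on $A$. It follows that, for every $\varepsilon>0$, both $U$ and $\Gamma-\gamma I_A$ are within $\varepsilon\sqrt n$ in Frobenius norm of matrices $I_AW''I_A$. Here $W''$ is a combination of hollow words whose number, lengths and coefficients are bounded in terms of $\varepsilon$.

The two diagonal estimates in (a) now follow from (H1). So does (b), because $(W\circ B)v=\operatorname{diag}(WvB)$ for symmetric $B$, and $WvW'$ is hollow whenever $W'$ is.

For the last term in (a), let $W'$ be hollow and let $v$ be a vector of independent signs. Apply (H1) to $W'(v-\operatorname{av}v)W'^{\mathsf T}$. This gives
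$$\sum_{j,p}W_{jp}'^4=\mathbb E\|(W'\circ W')v\|^2=o(n).$$
By Cauchy–Schwarz, $\sum_p\|W'e_p\|_\infty^2=o(n)$, and the Frobenius approximation transfers this to $U$. ∎

## 4. The motion of a typical coordinate

It suffices to prove Theorem 5 along subsequences. Since $\operatorname{av}K$ is bounded, we may assume that the spectral distribution of $K$ converges weakly and that $\mu^{\mathsf T}\Omega\mu/n$ converges. The coefficients and solutions of (2) then converge locally uniformly. In Sections 4–6, $s(t)$, $\alpha(t)$ and $\lambda(t)$ denote the limits.

Fix $t_0<1$ and put $\alpha_0=\alpha(t_0)/2$. We stop all processes at
$$\iota=\lfloor t_0n\rfloor\wedge\min\{i:|A_i|<\alpha_0n\}.$$
Constants may depend on $t_0$. Within phase $i$, the symbols $z,A,U,\Gamma,\gamma,N$ refer to the start of the phase.

**Lemma 8.** Put $\varrho(r)=\|u_r-u_0\|_G^2$. For each $\varepsilon>0$, the expected number of phases in which $\varrho$ exceeds $\varepsilon$ is $O(1)$. Consequently $\sum_i\mathbb E\int_0^T\varrho\,dr=o(n)$.

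*Proof.* The vector $u_0$ is $G$-orthogonal to all vectors supported on $A\setminus p$. Hence $\varrho(r)=\|u_r\|_G^2-\|u_0\|_G^2$, which is nondecreasing and at most $\zeta^2$. Moreover, $u_r$ is the feasible vector closest to $u_0$ in the $G$-norm.

Let $v$ be the restriction of $u_0$ to $A\setminus A(r)$, and let $A'=A(r)\setminus p$. Then
$$\varrho(r)=\min_{\operatorname{supp}x\subset A'}\|v-x\|_G^2=\|v\|^2+v^{\mathsf T}YR_{A'}Y^{\mathsf T}v .$$

Apply (H3) with a small $\varepsilon'\le\alpha_0$, and shrink $\delta$ below $\alpha_0/3$. By (H2), $\varrho\le C\varepsilon'$ unless the phase freezes more than $\delta n$ units or its pivot is one of the $\ell$ exceptions. The first event occurs at most $1/\delta$ times. The second has conditional probability $O(1/n)$ in each phase. The final claim follows from (5). ∎

Call a vector martingale started at $0$ *regular* if its increments have norm $O(1)$ and conditional covariance $\preceq O(1/n)I$. By Rosenthal's inequality [6], its coordinates have bounded moments of every order, so it is flat. Its inner product with a fixed $\theta$ has variance $O(\|\theta\|^2)$.

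For $f\in C^3[-1,1]$ with $f(\pm1)=0$, put
$$\Delta_f^i=\delta_i\,f'(z)\circ Ue_p-f(z_p)e_p+f(z)/N .$$
These are the increments of a regular martingale. For two such functions $f$ and $\hat f$,
$$\mathbb E[\Delta_f^i(\Delta_{\hat f}^i)^{\mathsf T}\mid\mathcal F_{i-1}]_{jk}=\frac{f'(z_j)\Gamma_{jk}\hat f'(z_k)+1_{\{j=k\}}f(z_j)\hat f(z_j)}N-\frac{f(z_j)\hat f(z_k)}{N^2}.\tag{11}$$

**Lemma 9.** Define $\mathrm{err}^i$ by
$$f(z^i)-f(z^{i-1})=\Delta_f^i+N^{-1}\big(\tfrac12\gamma f''(z)\circ1_A-f(z)\big)+\mathrm{err}^i .$$
For bounded predictable scalars $\omega_l$, we have $\sup_i\mathbb E\|\sum_{l\le i}\omega_l\,\mathrm{err}^l\|_1=o(n)$.

*Proof.* Put $v_r=u_r-e_p$ and
$$\varepsilon_i^2=\mathbb E\Big[\|Ue_p\|_\infty^2+\int_0^T\|v_r-Ue_p\|^2dr\Big].$$
By (9) and Lemmas 7 and 8, $\sum\varepsilon_i^2=o(n)$. By Itô's formula, $\mathrm{err}^i=J_1+J_2+J_3$, where
$$J_1=\int_0^T\big(f'(z(r))\circ v_r-f'(z)\circ Ue_p\big)\,dB_r,$$
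$$J_2=\tfrac12\int_0^T\big(f''(z(r))\circ v_r^2-f''(z)\circ(Ue_p)^2\big)\,dr,$$
$$J_3=\tfrac12f''(z)\circ\big(T(Ue_p)^2-\gamma1_A/N\big).$$

The first integrand in $\ell^2$, and the second in $\ell^1$, are bounded by
$$C\|v_r-Ue_p\|+C\|Ue_p\|_\infty\|z(r)-z\| .$$
Given the pivot, $\mathbb E\int_0^T\|z(r)-z\|^2dr\le C$. So $\mathbb E\|J_1\|^2\le C\varepsilon_i^2$ and $\mathbb E\|J_2\|_1\le C\varepsilon_i$. Since $\|J_2\|_1\le CT$, interpolation gives $\mathbb E\|J_2\|^2\le C\varepsilon_i^{1/2}$.

Also $\mathbb E\|J_3\|^2\le C\varepsilon_i^2+C/n$. The conditional mean of $J_3$ is $f''(z)\circ(\operatorname{diag}\Gamma-\gamma1_A)/(2N)$, which has $\ell^1$ norm $o(1)$. The term $J_1$ has conditional mean zero.

Thus $\sum\mathbb E\|\mathrm{err}^i\|^2$ and $\sum\mathbb E\|\mathbb E[\mathrm{err}^i\mid\mathcal F_{i-1}]\|_1$ are both $o(n)$. Splitting the sum into its compensator and a martingale proves the lemma. ∎

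An *eigenfunction* will mean $f(x)=\sin(k\pi(x+1)/2)$ with $k\ge1$. It is even or odd, and $f''=-2\vartheta f$ with $\vartheta=k^2\pi^2/8$. Put
$$s_i=\sum_{l\le i}\frac{\gamma_l}{N_l},\qquad \omega_i=\frac{n\,e^{\vartheta s_i}}{n-i},\qquad F_f^i=\omega_if(z^i)-f(0).$$
The weights $\omega_i$ are bounded and predictable, and $\omega_i-\omega_{i-1}=\omega_i(\vartheta\gamma_i+1)/N_i+O(n^{-2})$. So the drift in Lemma 9 cancels, and
$$F_f^i\approx\sum_{l\le i}\omega_l\Delta_f^l.\tag{12}$$
The $\ell^1$ estimate improves to $\approx$ because both sides have bounded moments coordinatewise. In particular, $\operatorname{av}F_f^i\to0$ in $L^2$, uniformly in $i$.

**Proposition 10.** With probability tending to one, $\iota=\lfloor t_0n\rfloor$. For $i=\lfloor tn\rfloor$, uniformly in $t\le t_0$,
$$s_i\to s(t),\qquad |A_i|/n\to\alpha(t),\qquad \operatorname{av}f(z^i)\to(1-t)\,\mathbb E[f(B_{s(t)});\mathsf T>s(t)]$$
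in probability, for every continuous $f$ vanishing at $\pm1$.

*Proof.* An eigenfunction satisfies $\mathbb E[f(B_s);\mathsf T>s]=e^{-\vartheta s}f(0)$. By (12) and uniform approximation, at each stopped index $i$,
$$\operatorname{av}f(z^i)=(1-i/n)\,\mathbb E[f(B_s);\mathsf T>s]\big|_{s=s_i}+o_P(1)$$
for every continuous $f$ vanishing at $\pm1$. Take $f=1-x^2$, and then let $f\uparrow1_{(-1,1)}$. With $m_i=\operatorname{av}(1-(z^i)^2)$, we get
$$m_i=(1-i/n)M(s_i)+o_P(1),\qquad |A_i|/n\ge(1-i/n)S(s_i)-o_P(1).\tag{13}$$

The increments of $s_i$ are $O(1/n)$, and $|A_i|$ is monotone. So $(\iota/n,\ s_{\lfloor\cdot n\rfloor},\ |A_{\lfloor\cdot n\rfloor}|/n)$ has subsequential limits in law $(\hat t,\hat s,\hat\alpha)$, with uniform convergence in the second entry and $L^1$ convergence in the third.

Put $\hat m=(1-t)M(\hat s)$. The definition of $s_i$, and Lemma 9 for $f=1-x^2$, give almost everywhere on $[0,\hat t]$
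$$\hat s'=\frac{M(\hat s)\,b(\hat\alpha)}{\hat\alpha^2(1-\kappa(\hat\alpha))},\qquad \hat m'=-\frac{\hat m}{1-t}-\hat\alpha\hat s' .$$
Since $M'=-S$, the second equation says $(\hat\alpha-(1-t)S(\hat s))\,\hat s'=0$.

If the limiting spectral law is not a point mass, then $b>0$ and so $\hat s'>0$. If it is a point mass, then $\hat s=0$, and (13) together with $|A_i|\le n-i$ gives $\hat\alpha=1-t$. In both cases $\hat\alpha=(1-t)S(\hat s)$. So $\hat s$ solves (2), and $\hat s=s$.

Now (13) gives $|A_\iota|/n\ge2\alpha_0-o_P(1)$, which rules out early stopping. Monotonicity of $|A_i|$, continuity of $\alpha$, and (13) give the uniform convergence. ∎

The limiting measure on $(-1,1)$ has total mass $\alpha(t)$. So the alive coordinates do not accumulate near $\pm1$. By cutting off near the endpoints and applying Fejér's theorem, we obtain:

**(A)** Let $h$ be bounded, continuous on $(-1,1)$, zero at $\pm1$, and even or odd. Then $h(z^i)$ can be approximated arbitrarily well in $\limsup_n\sup_i\|\cdot\|_*$ by $\tilde h(z^i)$, where $\tilde h$ is a finite combination of eigenfunctions of the same parity with $\sup|\tilde h|\le\sup|h|+1$.

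## 5. Decoupling the alive set from the matrix

**Proposition 11.** Let $\xi_0$ be deterministic and flat. Let $P_1,\dots,P_k$ be centered spectral matrices with fixed $\psi_a$. Let $f_1,\dots,f_k$ be eigenfunctions, with $f_1,\dots,f_{k-1}$ even. Put $F_a=F_{f_a}$ and, at each time $i$,
$$\chi_a=F_a\circ\xi_{a-1},\qquad \xi_a=P_a\chi_a .$$
Then $\xi_k$ is flat. Moreover, for deterministic $\theta$ with $\|\theta\|^2=O(n)$, we have $\langle\theta,\chi_k\rangle/n\to0$ in $L^2$, uniformly in $i$.

*Proof.* Write $\Delta_a^l$ for the summand in (12) for $f_a$. For $a<k$ put $W_a=P_{k-1}F_{k-1}\cdots F_{a+1}P_a$. We prove by induction on $k$, for all choices of functions, that
$$\chi_k^i\approx\sum_{l\le i}\Big(\xi_{k-1}\circ\Delta_k^l+F_k\circ\sum_{a<k}W_a(\xi_{a-1}\circ\Delta_a^l)\Big),\tag{14}$$
where the coefficients are evaluated at time $l-1$. The case $k=1$ follows from (12) and the flatness of $\xi_0$.

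We repeatedly use the following consequence of martingale orthogonality. For regular increments $\Delta^l$, predictable vectors $x^l$, and predictable matrices $L^l$ of bounded norm,
$$\Big\|\sum_lL^l(x^l\circ\Delta^l)\Big\|_*\le C\sup_l\|x^l\|_*.\tag{15}$$

Let $\bar\xi_a$ be $\xi_a$ with its entries clipped to $[-R,R]$. By induction,
$$\varepsilon_R=\limsup_n\sup_i\max_{a<k}\|\xi_a-\bar\xi_a\|_*\to0\qquad(R\to\infty).$$
Below, $o(1)$ is for fixed $R$, and $C$ does not depend on $R$.

*Step 1: (14) implies the conclusions.* Clipping the $\xi_a$ in (14) gives a regular martingale, at a cost of $C\varepsilon_R+o(1)$. Multiplication by $P_k$ preserves regularity. Both conclusions follow.

*Step 2: reduction to a bracket.* By (12), (15) and the induction hypothesis, the regular martingales
$$\tilde F=\sum_l\Delta_k^l,\qquad \tilde\xi=\sum_l\sum_{a<k}W_a(\bar\xi_{a-1}\circ\Delta_a^l)$$
satisfy $\tilde F\approx F_k$ and $\|\tilde\xi-\xi_{k-1}\|_*\le C\varepsilon_R+o(1)$. Since $F_k$ is bounded, Hölder's inequality gives $\|\chi_k-\tilde F\circ\tilde\xi\|_*\le C\varepsilon_R+o(1)$.

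Expand $\tilde F\circ\tilde\xi$ by the discrete product rule. By (15), its two martingale terms equal the right side of (14) up to $C\varepsilon_R+o(1)$. It remains to show, for each $a<k$, that
$$\Big\|\sum_l\Delta_k^l\circ w^l\Big\|_*\le C\varepsilon_R+o(1),\qquad w^l=W_a(\bar\xi_{a-1}\circ\Delta_a^l).\tag{16}$$

*Step 3: parity.* Put $v=\bar\xi_{a-1}\circ f_a'(z)\circ1_A$. For an odd eigenfunction $f$ we have $F_f=\omega f(z)$ with $\omega\ge1$. The induction hypothesis at level $a$, with $f$ in place of $f_a$ and $\theta=\mathbf 1$, gives $\operatorname{av}(f(z)\circ\xi_{a-1})\to0$ in $L^2$.

Since $f_a$ is even, $f_a'1_{(-1,1)}$ is odd. By (A), therefore,
$$\|\operatorname{av}v\|_{L^2}\le C\varepsilon_R+o(1).$$

Each $\operatorname{av}F_j$ tends to $0$, so $W_a$ is within $o_P(1)$ of a hollow word in operator norm. Apply Lemma 7(b) to $v-(\operatorname{av}v/\alpha)1_A$. For the remaining part of $v$, use Schur's inequality $\|W\circ B\|\le\|W\|\|B\|$. We obtain
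$$\|(W_a\circ U)v\|_*+\|(W_a\circ\Gamma)v\|_*\le C\varepsilon_R+o(1),\qquad \operatorname{diag}W_a\approx0.\tag{17}$$

*Step 4: the bracket.* By (11), the conditional mean of $\Delta_k^l\circ w^l$ has norm at most
$$\frac Cn\Big(\|(W_a\circ\Gamma)v\|+R\|\operatorname{diag}W_a\|+Rn^{-1/2}\Big).$$
By (17), the compensator of the sum obeys the bound in (16).

For the martingale part, note that $\|w^l\|\le CR$. Off the pivot, the entries of $\Delta_k^l$ are at most $C(\|Ue_p\|_\infty+1/n)$. At the pivot,
$$|w_p^l|\le C\big(|((W_a\circ U)v)_p|+R|(W_a)_{pp}|+Rn^{-1/2}\big).$$
Average over $p$, using (17) and Lemma 7(a). This gives $\mathbb E\|\Delta_k^l\circ w^l\|^2\le C\varepsilon_R^2+o(1)$, and (16) follows. Letting $R\to\infty$ proves (14). ∎

**Corollary 12.** Fix $t\le t_0$ and put $z=z^{\lfloor tn\rfloor}$. Let $D_a=h_a(z)-\operatorname{av}h_a(z)$, where each $h_a$ is even, bounded, and continuous on $(-1,1)$. With $\xi_0,P_a,\theta$ as above, $P_kD_k\cdots P_1D_1\xi_0$ is flat, and
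$$\langle\theta,D_kP_{k-1}\cdots P_1D_1\xi_0\rangle=o_P(n).$$

*Proof.* Subtracting a constant, assume $h_a(\pm1)=0$. For an eigenfunction,
$$f(z)-\operatorname{av}f(z)=(F_f-\operatorname{av}F_f)/\omega,$$
and $\omega$ has a deterministic limit. So by (A), each $D_a$ is approximated in $\|\cdot\|_*$ by bounded combinations of the $F_f$ with $f$ even.

Make these replacements in the order $D_1,D_2,\dots$. By Proposition 11, each replacement acts on a flat vector, so its error can be made arbitrarily small. Now apply Proposition 11. ∎

## 6. Proof of Theorem 5

**Residuals on the alive set.** Fix $t\le t_0$ and let $A=A_{\lfloor tn\rfloor}$. Apply Lemma 6 with $\lambda=\lambda(t)$, and put $\xi_k=(PD)^kX_\lambda\mu$. By Proposition 10, $\operatorname{av}D\to0$ and $b\operatorname{av}D^2-\kappa\to0$.

By (H4) and Corollary 12, each $\xi_k$ is flat. For $h$ as in that corollary, centering $h(z)$ gives
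$$\langle\xi_k,h(z)\circ\xi_l\rangle=\operatorname{av}h(z)\,\langle\xi_k,\xi_l\rangle+o_P(n).$$
For $k,l\ge1$, centering $P^2$ and then $D^2$ gives $\langle\xi_k,\xi_l\rangle=\kappa\langle\xi_{k-1},\xi_{l-1}\rangle+o_P(n)$. For $l\ge1$, $\langle\xi_0,\xi_l\rangle=o_P(n)$. Hence
$$\langle\xi_k,\xi_l\rangle=1_{\{k=l\}}\kappa^k\|X_\lambda\mu\|^2+o_P(n).$$

By (8), $Q_A\mu=(I+D)\sum_{k<q}\xi_k+Z\xi_q$. Let $q\to\infty$, using (H2) and $\kappa\le1-\phi$. We find that $Q_A\mu$ is flat and that
$$\sum_p(1-z_p^2)(Q_A\mu)_p^2=\frac{m\|X_\lambda\mu\|^2}{\alpha^2(1-\kappa)}+o_P(n),\qquad \mu^{\mathsf T}Q_A\mu=\mu^{\mathsf T}X_\lambda\mu+o_P(n).\tag{18}$$

**The main martingale.** Split the increment of phase $i$ as
$$\langle\mu,z^i-z^{i-1}\rangle=\delta_i\frac{(Q_A\mu)_p}{Q_A(p,p)}+\int_0^T\langle\mu,u_r-u_0\rangle\,dB_r,\tag{19}$$
with both terms zero if $p\notin A$. The conditional variance of the first term is
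$$\frac1N\sum_{p\in A}(1-z_p^2)\frac{(Q_A\mu)_p^2}{Q_A(p,p)^2}=O(1).$$
By Lemma 7(a) and flatness, we may replace $Q_A(p,p)$ by $g/\alpha$. By (18) and Proposition 10, this variance at $i=\lfloor tn\rfloor+1$ equals
$$\frac{M(s(t))}{g^2(1-\kappa)}\cdot\frac{\|X_\lambda\mu\|^2}n+o_P(1).$$

Integrate over $t$ by bounded convergence. Flatness and bounded convergence also give Lindeberg's condition. By the martingale central limit theorem [6], the sum of the first terms in (19), divided by $\sqrt n$, is asymptotically centered normal. Its variance is the part of $\mu^{\mathsf T}\Omega\mu/n$ coming from $t\le t_0$ in (3).

**Changes of direction within a phase.** Put $\Pi=Q_{A\setminus p}-Q_{A(r)\setminus p}$ and $w=u_r-u_0$. The vector $w$ is supported on $A\setminus p$, and $Gw$ vanishes on $A(r)\setminus p$. Hence $w=\Pi Gw$. Since $\Pi G\Pi=\Pi$, Cauchy–Schwarz gives
$$\langle\mu,w\rangle^2\le\varrho(r)V_r,\qquad V_r=\mu^{\mathsf T}\Pi\mu\le\mathcal E_{i-1}-\mathcal E_i .$$

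By (5), the times with $\varrho\le\varepsilon$ contribute at most $\varepsilon\|\mu\|^2$ to the expected total quadratic variation. The remaining times have total duration $O_P(1)$, by Lemma 8 and (5).

The sequence $\mathcal E_i$ is monotone, and the functions $t\mapsto\mu^{\mathsf T}X_{\lambda(t)}\mu/n$ are equicontinuous. So (18) gives $\max_{i\le\iota}(\mathcal E_{i-1}-\mathcal E_i)=o_P(n)$. The second terms in (19) therefore have total quadratic variation $o_P(n)$, and their sum is $o_P(\sqrt n)$.

**Conclusion.** Let $t_0\uparrow1$, using (6) for the remaining phases. This proves convergence in law. By (1), $\langle\mu,z\rangle^2/n$ is uniformly integrable, so the convergence holds in $\mathcal W_2$. ∎

## 7. Proof of Theorem 1 and the corollaries

We verify (H1)–(H4). Here "whp" means with probability tending to one.

Put $y_i^0=\zeta x_i/\bar x_n$. By (M3), whp $Y=\sqrt\rho\,Y^0$ with $\rho\in[1,L^2]$. By (M1), $\sum\|x_i\|^2/(n\operatorname{tr}\Sigma)\to1$ in probability. Hence $\Sigma_0=\mathbb Ey^0y^{0\mathsf T}$ has bounded trace.

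Let $\Theta=(I+n\Sigma_0)^{-1}$, and let $\Phi$ have rows $w_i=\Theta^{1/2}y_i^0$. Then $\mathbb Eww^{\mathsf T}\preceq I/n$, $\mathbb E\|w\|^2\le C$, and
$$YR_AY^{\mathsf T}=\Phi\,\Xi_A\Phi^{\mathsf T},\qquad \Xi_A=(\Theta/\rho+\Phi_A^{\mathsf T}\Phi_A)^{-1}.$$
The matrix deviation inequality [10, §9.1] gives $\mathbb P(\|\Phi\|>C+Cu/\sqrt n)\le2e^{-u^2}$.

**(H2).** We show that whp $\|\Xi_A\|\le C_\varepsilon$ for all $|A|\ge\varepsilon n$. Let $\mathcal V$ be the span of the eigenvectors of $n\Sigma_0$ with eigenvalue above a large constant $\Lambda$. Then $\dim\mathcal V\le Cn/\Lambda$, and (M2) applies on $\mathcal V$.

By the Vapnik–Chervonenkis inequality for slabs [10, §8.3], whp every unit $\theta\in\mathcal V$ satisfies
$$\#\{i:\sqrt n\,|\langle w_i,\theta\rangle|\le\eta\}\le C(\eta+\Lambda^{-1/2})n\le\varepsilon n/2,$$
for suitable constants $\eta$ and $\Lambda$. So $\|\Phi_A\theta\|\ge c\|\theta\|$ on $\mathcal V$.

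Write a general vector as $\theta=\theta_1+\theta_2$, with $\theta_1\in\mathcal V$ and $\theta_2\perp\mathcal V$. Then
$$\theta^{\mathsf T}\Theta\theta\ge\frac{\|\theta_2\|^2}{1+\Lambda},\qquad \|\Phi_A\theta\|\ge c\|\theta_1\|-C\|\theta_2\| .$$
Together these bound $\Xi_A$.

**(H3).** The matrix $Q_A$ is $1$-Lipschitz in $\rho$, so by a finite net we may fix $\rho$. Take $\delta=\ell^{-2}$. Suppose $J\subset A$ consists of $\ell$ exceptional indices. Let $E$ be the union of their witnessing sets with $J$ removed, so that $|E|\le n/\ell$.

Put $\Upsilon=\Phi\,\Xi_{A\setminus J}\Phi^{\mathsf T}$. Block inversion gives
$$(Q_A)_{JJ}=(I+\Upsilon_{JJ})^{-1},\qquad (Q_A)_{EJ}=-\Upsilon_{EJ}(I+\Upsilon_{JJ})^{-1}.$$
By the resolvent identity, the off-diagonal Frobenius norm of the first block is at most that of $\Upsilon_{JJ}$. Therefore
$$\varepsilon\ell\le2\sum_{p\in J}\|B_pw_p\|^2,\qquad B_p=\Phi_{E\cup\{j\in J:\,j<p\}}\,\Xi_{A\setminus J}.\tag{20}$$

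The matrix $B_p$ depends only on the rows outside $J$ and the earlier rows in $J$. Its rank is at most $n/\ell+\ell$. Whp $\|B_p\|\le C_\varepsilon$ for all choices of the sets, and we replace $B_p$ by $0$ when this bound fails.

A $\frac12$-net and (M1) give $\mathbb E_{w_p}\exp(c_\varepsilon n\|B_pw_p\|^2)\le2\cdot5^{\operatorname{rank}B_p}$. So, for given $A,E,J$, the event (20) has probability at most $e^{-c_\varepsilon\varepsilon\ell n/2}\,5^{n+O(1)}$. For large $\ell$, this survives a union bound over the $8^n$ choices.

**(H1).** The functions $\psi(\rho\,\cdot)$ form a compact family, so we may take $\rho=1$. We have $Q=I-\Phi\,\Xi_{[n]}\Phi^{\mathsf T}$, and whp the spectrum of $\Xi_{[n]}^{-1}$ lies in $[c,C]$. So whp each $\psi(K)$ is approximated in norm, to any fixed accuracy, by a fixed polynomial in the matrices $K_m=\Phi\Theta^m\Phi^{\mathsf T}$.

For diagonal $D_a$ with $\|D_a\|\le1$, consider
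$$\mathcal T=\operatorname{tr}(K_{m_1}D_1\cdots K_{m_k}D_k).$$
Let $\mathcal T^{\rm g}$ be the same quantity for centered Gaussian rows with the same second moments. We claim that
$$\sup_D|\mathcal T-\mathbb E\mathcal T^{\rm g}|=o_P(n).\tag{21}$$
The idea of obtaining uniform freeness from superexponential concentration is Voiculescu's [11].

Set $w_i=0$ when $\|y_i^0\|>\zeta$. Whp this changes nothing, and it makes the rows bounded. By (M1), for both the truncated rows and the Gaussian rows,
$$\mathbb E|w^{\mathsf T}Bw-\operatorname{tr}(B\Sigma_0\Theta)|^2\le o(1)\|B\|^2 .$$

Write $\Phi^{\mathsf T}D\Phi=\Phi_{-i}^{\mathsf T}D\Phi_{-i}+D_{ii}w_iw_i^{\mathsf T}$, where $\Phi_{-i}$ has row $i$ set to zero. This shows that $\mathcal T$ is a term free of $w_i$ plus a fixed polynomial in quadratic forms of $w_i$. Replace each form by the corresponding trace, and call the result $\mathcal T_i$. It does not depend on row $i$, and for either law of that row,
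$$\mathbb E_{w_i}|\mathcal T-\mathcal T_i|\le o(1)(1+\|\Phi_{-i}\|)^{2k}.$$
For truncated rows we also have $|\mathcal T-\mathcal T_i|\le C(1+\|\Phi_{-i}\|)^{2k}$.

Swapping the rows one at a time gives $\mathbb E\mathcal T-\mathbb E\mathcal T^{\rm g}=o(n)$. Next consider the Doob martingale of $\mathcal T$, stopped once the revealed rows have operator norm above $C$. Its increments are bounded, and their conditional mean absolute value is $o(1)$. So for every fixed $u$,
$$\mathbb P\big(|\mathcal T-\mathbb E\mathcal T|>\varepsilon n,\ \|\Phi\|\le C\big)\le2e^{-u\varepsilon n+o(n)}.$$
A union bound over an $\varepsilon$-net of $e^{O(n)}$ tuples $D$ proves (21).

For Gaussian rows, the family $(K_m)$ is invariant under orthogonal conjugation. Its normalized traces concentrate, by the Gaussian Poincaré inequality. It is therefore asymptotically free from every bounded sequence of deterministic matrices [3]: alternating products of centered factors from the two families have vanishing normalized trace.

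By (21), it follows that $\sup|\operatorname{av}(WD)|\to0$ in probability, over hollow words $W$ with the given $\psi_a$ and over bounded diagonal $D$. Taking $D=\operatorname{diag}W$ gives (H1).

**(H4).** Clearly $\|\mu\|^2=O_P(n)$. By the same polynomial approximation, it suffices to show that $\|K_{m_1}\cdots K_{m_k}\mu\|_4^4=O_P(n)$.

Expand coordinate $i$ in terms of unit $i$, as above. On the event $\|\Phi\|\le C$, it is bounded by $C|\mu_i|$ plus finitely many terms $C|\langle w_i,\beta\rangle|$. Each $\beta$ is independent of unit $i$, and $\|\beta\|\le C\|\mu_{-i}\|$ when $\|\Phi_{-i}\|\le C$. By (M1), the fourth moment of the coordinate on this event is bounded.

**Conclusion.** We have reduced (H1)–(H4) to countably many bounds. Each holds whp, or with probability arbitrarily close to one once its constant is large. Suppose Theorem 1 failed with probability bounded below along a subsequence. A diagonal argument would then select realizations that violate its conclusion and satisfy (H1)–(H4). This contradicts Theorem 5. ∎

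*Proof of Corollary 2.* Since $X_\lambda v=v/\lambda$, (H4) holds. The argument above gives the variance $v^{\mathsf T}\Omega v+o_P(n)=n\Psi(0)+o_P(n)$.

From (2) and the identity $b/\alpha-\kappa=b$,
$$-\frac d{dt}\big[(1-t)M(s)\big]=M(s)\,\frac{1+b}{1-\kappa}.$$
The right side is the normalized trace of the integrand in (3). So $\operatorname{av}\Omega=1$, and $\Psi(0)-1=\operatorname{av}(\Psi(0)-\Psi(K))$.

Finally, $\Psi(0)-\Psi(x)\asymp x/(1+x)$. The upper bound follows from (7) and $1-\lambda^2/(\lambda+x)^2\le2x/(1+x)$. The lower bound comes from $t\le\frac12$, where $s$ and $\lambda$ are bounded. ∎

*Proof of Corollary 3.* Restricting (3) to $t\le\frac12$ gives $\Omega\succeq cQ^2$. So whp $\mu^{\mathsf T}\Omega\mu\ge c'n$.

Put $e=o^+-o^--\tau\mathbf 1$. Then $\hat\mu=\mu+z\circ e-(\hat\tau-\tau)z$, and the last term has norm $O_P(1)$. By (1), the cross term $\langle z,e\circ\Omega\mu\rangle$ has mean zero and variance at most $C\|e\|_\infty^2\|\mu\|^2=o_P(n^2)$. Hence
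$$\hat\mu^{\mathsf T}\Omega\hat\mu=\mu^{\mathsf T}\Omega\mu+(z\circ e)^{\mathsf T}\Omega(z\circ e)+o_P(n).$$
The middle term is nonnegative, and it vanishes for constant effects. Now apply Theorem 1. ∎

## 8. Proof of Theorem 4

We use the skeletal process of [2], and control it by a telescoping identity. The walk depends only on $K$, so we may assume $d\le n$.

Condition on $\pi$, and put
$$O_i=\{\pi(i+1),\dots,\pi(n)\},\qquad \bar u^i=u(O_{i-1},\pi(i)),\qquad \rho_i=\langle\mu,\bar u^i\rangle .$$
Fix $k\le n$. Suppose $\eta\ge\max_jy_j^{\mathsf T}R_{O_k}y_j$ satisfies $\eta\log n\le1/192$.

**No early freezing.** For $i\le k$, $p=\pi(i)$ and $j\in O_i$, we have $\bar u_j^i=-y_j^{\mathsf T}R_{O_i}y_p$. So $|\bar u_j^i|\le\eta$. By the Sherman–Morrison formula,
$$(\bar u_j^i)^2=(1+y_p^{\mathsf T}R_{O_i}y_p)\;y_j^{\mathsf T}(R_{O_i}-R_{O_{i-1}})y_j .$$
For each $j$, these terms telescope to at most $2\eta$.

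Let $\nu$ be the first $i$ with $|z_j^i|>\frac12$ for some $j\in O_i$. In each phase $i\le\nu\wedge k$, only the pivot freezes, and the increment is $\delta_i\bar u^i$. The maximal form of Azuma's inequality gives
$$\mathbb P(\nu\le k)\le2ne^{-1/(64\eta)}\le2n^{-2}.$$

**Coupling.** In each such phase, couple the final sign of the pivot with a fair sign $\epsilon_i$ independent of the past, so that they differ with probability $|z_p|/2$. Choose the later $\epsilon_i$ independently. The telescoping bound gives $\mathbb E[z_p^2;i\le\nu]\le2\eta$, and hence
$$\mathbb E[(\delta_i-\epsilon_i)^2;i\le\nu]\le C\sqrt\eta .$$

Put $\bar{\mathcal E}=\mu^{\mathsf T}Q_{O_k}\mu$. By (4), $|\sum_{i\le k}\rho_i^2-\sigma^2|\le\eta\sigma^2+\bar{\mathcal E}$. Use martingale orthogonality up to $\nu\wedge k$, then (6) after time $k$, and Cauchy–Schwarz on $\{\nu\le k\}$. This gives
$$\mathbb E\Big|\langle\mu,z\rangle-\sum_{i\le k}\rho_i\epsilon_i\Big|\le C(\eta^{1/4}+1/n)\sigma+C\bar{\mathcal E}^{1/2}.$$

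**Small summands.** Let $\beta_A$ minimize $\|\beta\|^2+\|(\mu-Y\beta)_A\|^2$. Then $\rho_i=\mu_p-y_p^{\mathsf T}\beta_{O_i}$ and $Q\mu=\mu-Y\beta_{[n]}$.

The loss of $\beta_{[n]}$ on $O_i$ is at most $\sigma^2$. Hence $\|R_{O_i}^{-1/2}(\beta_{[n]}-\beta_{O_i})\|\le\sigma$, and so $|\rho_i|\le\|Q\mu\|_\infty+\sqrt\eta\,\sigma$.

By the classical $L^1$ Berry–Esseen theorem, $\sum\rho_i\epsilon_i$ is within $C\max|\rho_i|$ of $N(0,\sum\rho_i^2)$ in $\mathcal W_1$. Conditionally on $\pi$, we conclude that
$$\mathcal W_1\big(\langle\mu,z\rangle,N(0,\sigma^2)\big)\le C\big(\|Q\mu\|_\infty+(\eta^{1/4}+1/n)\sigma+\bar{\mathcal E}^{1/2}\big).\tag{22}$$

**Choice of $k$.** Taking $k=n$ and $\eta=\zeta^2$ proves the second assertion of the theorem.

For the first, we may assume that $\varepsilon=(h\log n)^{1/3}$ is small. Take $k=n-\lceil\varepsilon n\rceil$ and $R=R_{[n]}$. The matrices $R^{1/2}y_jy_j^{\mathsf T}R^{1/2}+R/n$ are positive semidefinite, have norm at most $h$, and sum to $I$.

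By the matrix Chernoff bound for sampling without replacement [9], their sum over $O_k$ is $\succeq\frac\varepsilon2I$, except with probability $ne^{-\varepsilon/(8h)}\le n^{-2}$. In that case $R_{O_k}\preceq2R/\varepsilon$, so $\eta=2h/\varepsilon$ is admissible. For the remaining orders, (6) bounds the distance by $C\sigma$.

Finally, $\mathbb E\bar{\mathcal E}\le(\varepsilon+1/n)\|\mu\|^2$. Averaging (22) over $\pi$ completes the proof. ∎
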